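# Training Data in the Classification of Linear Subspaces: The Minimax Error Exponent for Arbitrary Principal Angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subspace classifier is mismatched whenever its parameters are learned from finitely many noisy samples. We determine the cost of this mismatch for the best possible classifier. Two zero-mean Gaussian classes of rank $r$ in $\mathbb R^N$ are observed in white noise of variance $\sigma^2\le1$, and $n$ labeled samples of each class are available. We give an explicit function of $n$, $N$, $r$, $\sigma$ and the principal angles, and prove that it is the minimax error exponent, up to constant factors in the exponent and in $n$. The result is non-asymptotic and holds for all angles and all $N\ge4r$. It yields matching necessary and sufficient training sizes for reliable classification, with two phase transitions. A polynomial-time classifier attains the bound without knowing the angles. The usual plug-in MAP classifier can need almost the square of the optimal number of samples.

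**Index Terms.** Classification, linear subspace, mismatch, principal angles, sample complexity.

## I. Introduction

Face images, motion trajectories and handwritten digits are often modeled as noisy points on class-dependent subspaces. The subspaces must be estimated from labeled data, so the classifier works with an inaccurate model. Sokolić, Renna, Calderbank and Rodrigues [1] gave conditions under which a given inaccurate model still classifies reliably as the noise vanishes. They then used these conditions in experiments to estimate how large a training set must be. This raises the following question.

*How many training samples are necessary and sufficient to reach a given error probability, when any classifier may be used?*

We answer it, up to constant factors, for two subspaces of equal dimension in arbitrary relative position. The contributions are:

- An explicit exponent $\Psi$, which shows how each principal angle contributes at each training size.
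- A polynomial-time classifier that attains $\Psi$ for all angles simultaneously.
- A matching converse for all classifiers, including the case in which there are too few samples to estimate either subspace.
- An example in which $O(r)$ samples suffice, but the plug-in classifier of [1] performs at chance with $o(r^2/\log^2r)$ samples.

### A. Related Work

With known parameters, the error probability has been related to intersection dimensions [2], the number of classes [3] and principal angles [4]. The closest works to ours are [1] and [4]. Both take the classifier's model as given, and neither bounds the error in terms of the training size. Consistency of the nearest subspace classifier is studied in [5]. Guarantees for subspace clustering [6], [7] are sufficient conditions for particular algorithms and require small subspace affinity.

For quadratic discriminant analysis, minimax rates and classification boundaries are known for sparse models [8], [9], and a particular classifier for spiked covariances is analyzed in [10]. These results do not give the dependence on principal angles. Testing without estimation is studied for nonparametric and discrete families in [11]. The locations of our transitions correspond to the spectral thresholds of [12], [13].

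The proofs borrow Gaussian data fission [14], the Lipschitz property of Gaussian-smoothed classifiers [15], the use of transport distances before Gaussian smoothing [16], and the combination of the I-MMSE identity [17] with second moments, as in [18].

### B. Organization

Section II defines the problem and Section III states the main results. Section IV treats the plug-in classifier, and Section V concludes. All proofs are in the Appendix.

### C. Notation

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, $s_{\min}$ for the least singular value and $\Phi$ for the standard normal distribution function. Eigenvalues and angles are listed in decreasing order. Positive constants $c,C$ may change from line to line and depend only on the constant $K$ introduced below.

## II. Problem Statement

An observation from class $i\in\{1,2\}$ is
$$y\sim\mathcal N(0,\Sigma_i+\sigma^2I_N),\qquad \operatorname{rank}\Sigma_i=r .$$
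Throughout, $0<\sigma\le1$ and $N\ge4r$. A classifier, possibly randomized, receives $n\ge1$ independent observations from each class. It must label an independent test observation whose class is equally likely to be 1 or 2. Its error probability $P(e)$ is averaged over the training and test data.

### A. Geometrical Description of the Classes

Fix $K\ge25$ and angles $\pi/2\ge\theta_1\ge\dots\ge\theta_r\ge0$. Let $\mathcal P(\theta)$ be the set of pairs $(\Sigma_1,\Sigma_2)$ whose nonzero eigenvalues lie in $[1/K,K]$ and whose images have principal angles $\phi_a$ satisfying
$$K^{-1}\sin\theta_a\le\sin\phi_a\le K\sin\theta_a,\qquad a=1,\dots,r .$$
Thus the geometry is prescribed up to constant factors, while its orientation in $\mathbb R^N$ is unknown. The subspaces may intersect. The minimax error probability is
$$P^*(n)=\inf_{\text{classifiers}}\ \sup_{\mathcal P(\theta)}P(e).$$

### B. The Exponent

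Put
$$T=\sum_a\sin^2\theta_a,\qquad \mu_a=\frac{\sin^2\theta_a}{\sigma^2},\qquad n_0=r+N\sigma^4 .$$
For a real sample size $x>0$, put $\nu=N/x$ and $\tau=\sqrt{Nr}/x$, and define
$$
\Psi(x)=\begin{cases}\dfrac{xT^2}{n_0^2}, & x<n_0,\\[3mm]
\displaystyle\sum_{a:\,\mu_a>\tau}\log\Big(1+\frac{\mu_a^2}{\mu_a+\nu}\Big)+\frac1{r\nu}\Big(\sum_{a:\,\mu_a\le\tau}\mu_a\Big)^2, & x\ge n_0 .\end{cases}
$$
We call the two terms in the second line $\Psi_1$ and $\Psi_2$.

## III. Conditions for Reliable Classification

The next two theorems hold with constants $\kappa,C\ge1$ that depend only on $K$.

**Theorem 1.** *If $n\ge\kappa x$, a polynomial-time classifier that is given only $r,\sigma,K,x$ and the data satisfies*
$$P(e)\le C\exp(-\Psi(x)/C)$$
*for every $\theta$ and every pair in $\mathcal P(\theta)$.*

*Proof:* See Appendix B.

**Theorem 2.** *If $n\le x/\kappa$, then for every $\theta$,*
$$P^*(n)\ge C^{-1}\exp(-C\Psi(x)).$$

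*Proof:* See Appendix C.

Together they give, for every $n$,
$$C^{-1}e^{-C\Psi(\kappa n)}\le P^*(n)\le Ce^{-\Psi(n/\kappa)/C}.\tag{1}$$
The exponent has the following features.

- **Few samples.** Below $n_0$, the angles matter only through the squared chordal distance $T$. Once $N\sigma^4\le r$, reducing the noise further does not change the order of the exponent.
- **First transition.** Above $n_0$, the signal common to both classes can be learned and cancelled. If every $\mu_a\le\tau$, the exponent jumps by the factor $n_0^2/(Nr\sigma^4)$. This is large unless $r$ and $N\sigma^4$ are comparable.
- **Second transition.** A direction with $\mu_a>\tau$ can be located individually, while the others can only be used in aggregate. When $j$ equal angles cross this threshold, their contribution jumps from $j^2/x$ to order $jr/x$.
- **Known parameters.** As $x\to\infty$, $\Psi\to\sum_a\log(1+\mu_a)$. This contains the product of sines and the chordal distance of [4] as limiting cases. For fixed $x>r$ and $\sigma\to0$, $\Psi\sim j\log(1/\sigma^2)$, where $j$ is the number of nonzero angles. This has the order of the matched low-noise decay in [1].

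**Corollary 1.** *Along any sequence of parameters $(N,r,\sigma,\theta,n)$, reliable classification, meaning $P^*(n)\to0$, is possible if $\Psi(n/\kappa)\to\infty$, and only if $\Psi(\kappa n)\to\infty$.*

**Corollary 2.** *Let $x(t)=\inf\{x:\Psi(x)\ge t\}$, and let $n^*(\delta)$ be the least $n$ with $P^*(n)\le\delta$. For $\delta\le c$,*
$$\kappa^{-1}\,x\big(c\log\tfrac1\delta\big)\le n^*(\delta)\le\kappa\, x\big(C\log\tfrac1\delta\big)+1 .$$

*Proof:* Both statements follow by rearranging Theorems 1 and 2. ∎

**Example 1.** Suppose that $j$ angles have $\sin^2\theta_a=s$ and the rest vanish. Let $1\le t\le\frac j4\min(1,s/\sigma^2)$. If $(js)^2>tn_0$, then
$$x(t)=\frac{t\,n_0^2}{(js)^2}.$$
Otherwise, solving $\Psi(x)\ge t$ on each side of the second transition gives, up to constants,
$$x(t)\asymp n_0+\min\Big\{\frac{tNr\sigma^4}{(js)^2},\ \frac{\sigma^2\sqrt{Nr}}{s}+\frac{tN\sigma^4}{js^2}\Big\}.$$
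For instance, if $js$ is of order $r$ and $N\sigma^4\le r$, then $O(\log(1/\delta))$ samples suffice for $\delta\ge e^{-cr}$, however large $r$ and $N$ are.

With more than two classes, one can output the class that wins all its pairwise tests. Theorem 1 and the union bound then control the error.

## IV. The Plug-in Mismatched MAP Classifier

The experiments in [1] replace $\Sigma_i$ in the MAP rule by the best rank-$r$ approximation of the sample covariance. This rule can be far from optimal.

**Proposition 1.** *There is a sequence of problems with $N=4r\to\infty$ such that the classifier of Theorem 1 has $P(e)\to0$ with $O(r)$ samples, while the plug-in classifier has $P(e)\to1/2$ whenever $2r\le n=o(r^2/\log^2r)$.*

*Proof:* See Appendix D.

In this example one direction separates the classes. The plug-in rule accumulates estimation noise from all $r$ directions, whereas the optimal rule first locates the useful one.

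## V. Conclusion

The exponent $\Psi$ determines, up to constants, how the error in classifying two subspaces depends on the training size, the dimensions, the noise and every principal angle. We have not determined the sharp constants or the exact positions of the transitions. Unequal ranks, badly conditioned signal spectra and noise variances much larger than the signal eigenvalues are not covered.

## Appendix

### A. Preliminaries

Divide all observations by $\sigma$ and put $\lambda=\sigma^{-2}\ge1$. Write $S_i=\lambda\Sigma_i=F_iF_i^T$ with $F_i\in\mathbb R^{N\times r}$, and let $P_i$ project onto $\operatorname{im}F_i$. A sample of class $i$ is $F_ig+z$ with $g,z$ standard Gaussian. We call $g$ its latent vector. The $r$ largest singular values of $(I-P_2)P_1$ are the $\sin\phi_a$.

We use two standard facts.

**(G1)** [19], [20]. Let $G$ be a $p\times q$ standard Gaussian matrix with $p\le q$. With probability at least $1-2e^{-t^2/2}$, its singular values are within $\sqrt p+t$ of $\sqrt q$. If $q\ge2p$ and $L\ge1$, then $s_{\min}(G)\ge c\sqrt q/L$ with probability at least $1-L^{-q/2}$.

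**(G2)** [21]. For standard Gaussian $g$, with probability at least $1-2e^{-t}$,
$$|g^TQg-\operatorname{tr}Q|\le C(\|Q\|_F\sqrt t+\|Q\|t).$$

For $x\ge n_0$, set $\gamma_a=\mu_a^2/(\mu_a+\nu)$ and $w_*=\min(1,\nu^{-1/2})$. The definitions give
$$r\le x,\quad \nu\le\lambda^2,\quad \tau^2\le\nu,\quad \tau/\nu=\sqrt{r/N}\le w_*,\quad \Psi_2\le r. \tag{2}$$
Since $\min(\mu_a^2/\nu,w_*\mu_a)\ge\min(\gamma_a,\sqrt{\gamma_a})$,
$$\log\big(1+\min(\mu_a^2/\nu,\,w_*\mu_a)\big)\ge\tfrac12\log(1+\gamma_a).\tag{3}$$
Finally,
$$\Psi(x)\ge T^2/(12r)\qquad(x\ge n_0).\tag{4}$$
Indeed, if the indices with $\mu_a\le\tau$ carry half of $T$, then $\Psi_2\ge T^2/(4r)$. Otherwise use $\log(1+\gamma_a)\ge\frac13\sin^4\theta_a$ and Cauchy–Schwarz.

### B. Proof of Theorem 1

#### 1) The case $x<n_0$

If $x<1$, the claim is trivial. Otherwise let $\hat\Delta$ be the difference of the two sample covariances, each computed from $m=\lceil x\rceil$ samples. Put $q(y)=y^T\hat\Delta y$. Take one further sample $y_i$ of each class, and output the $i$ that minimizes $|q(y)-q(y_i)|$.

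Let $\Delta=S_1-S_2$ and $D=\|\Delta\|_F^2$. Then $D\ge\|(I-P_2)S_1\|_F^2\ge c\lambda^2T$. The means of $q$ under the two classes differ by $D$. The decision is therefore correct if $q(y),q(y_1),q(y_2)$ are each within $D/4$ of their means.

Given $y$, $q(y)$ is the difference of two variables $y^T(S_i+I)y\cdot\chi^2_m/m$. By (G2):

- both factors $y^T(S_i+I)y$ are at most $C\lambda^2n_0$, except with probability $Ce^{-n_0}$;
- on that event, $|q(y)-y^T\Delta y|<D/8$, except with probability $Ce^{-cmT^2/n_0^2}$;
- $y^T\Delta y$ is within $D/8$ of its mean, except with probability $2e^{-cD/\lambda^2}\le2e^{-cT}$.

Since $\Psi(x)\le T\le n_0$, the claim follows.

#### 2) The classifier for $x\ge n_0$

Split the training set into eight batches of $n_2=\lfloor n/8\rfloor$ samples per class. Put $n_1=\lceil\sqrt\kappa\,x\rceil$ and $\ell=\min(\lambda,\lambda^2n_1/N)\ge1$. With constants $c_1\le1$ and $C_1$ specified below, put $t_0=c_1\tau/4$ and
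$$w(t)=\min(t/\nu,w_*)\,\mathbf 1\{t>t_0\}.$$

1. Let $\mathcal L$ be the span of $n_1$ samples of each class from batch 1. Project batch 2 onto $\mathcal L$ and find the leading $r$-dimensional principal subspace of each class. Let the columns of $V\in\mathbb R^{N\times r}$ be the normalized sums of the paired principal vectors of these two subspaces.
2. Replace every other sample $y$, including the test sample, by $f=V^T(y+\xi)/\sqrt\ell$ and $h=y-\xi$, with a fresh $\xi\sim\mathcal N(0,I)$.
3. In each batch $k\ge3$, regress $h$ on $f$ within each class by least squares, obtaining $\hat B_1^{(k)},\hat B_2^{(k)}$. Put $\bar B=\frac12(\hat B_1^{(3)}+\hat B_2^{(3)})$ and $\hat\Theta_k=\frac12(\hat B_1^{(k)}-\hat B_2^{(k)})$.
4. Let $\hat M$ be the symmetric part of $\hat\Theta_5^T\hat\Theta_6$, with eigenvalues $\hat m_a$. Let $\Pi_0$ be its spectral projector for $(-\infty,t_0]$. Compute
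$$\hat\Psi_1=\sum_a\log(1+\hat m_aw(\hat m_a)),\qquad\hat\Psi_2=\frac{(\operatorname{tr}\Pi_0\hat\Theta_7^T\hat\Theta_8)^2}{r\nu}.$$
5. Put $W=w(\hat M)$ if $\hat\Psi_2<\hat\Psi_1<C_1r$, and $W=w_*I$ otherwise. Output class 1 exactly when $\langle h-\bar Bf,\hat\Theta_4Wf\rangle>0$.

The analysis has two cases, with $\epsilon$ small and then $C_2$ large:

- *Case 1:* $\Psi_1\le C_2r$. Put $L=2$.
- *Case 2:* $\Psi_1>C_2r$. Put $L=\exp(\epsilon\Psi_1/r)\ge2$.

In this proof, $a\lesssim b$ means $a\le L^Cb$, in the semidefinite order for matrices, and $\asymp$ means both inequalities. These exponents $C$ do not depend on $\kappa,\epsilon,C_2$. An event is *likely* if it fails with probability at most $CL^{-cr}$. By (2), this is at most $Ce^{-c'\Psi}$ in both cases, so we may restrict to boundedly many likely events.

For any prescribed constant $C_0$ we may assume
$$\sqrt\kappa\,\ell\ge L^{C_0}.\tag{5}$$
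In Case 1, take $\kappa$ large. In Case 2, take $\epsilon$ small and use $2\ell\ge1+\gamma_1\ge e^{\Psi_1/r}=L^{1/\epsilon}$.

#### 3) Reduction to regression

**Lemma 1.** *It is likely that $V^TS_iV\asymp\ell I$ for $i=1,2$.*

*Proof:* Fix a class and drop its index. Write its $n_1$ samples as $FG+Z$. Then $\mathcal L$ contains the image of $F+E$, where $E=ZG^T(GG^T)^{-1}$. By (G1), it is likely that
$$\|F^TE\|\lesssim\sqrt{\lambda r/n_1},\qquad\|F+E\|^2\lesssim\lambda+N/n_1 .$$
By (5), $s_{\min}(F^T(F+E))\ge\lambda/(2K)$. Hence $F'=P_{\mathcal L}F$ satisfies $s_{\min}(F')^2\gtrsim\lambda^2/(\lambda+N/n_1)\gtrsim\ell$.

If $N\le8n_1\lambda$, then $\|F'\|^2\le K\lambda\lesssim\ell$. Otherwise let $X$ contain all $2n_1$ samples. Its projection orthogonal to both signal subspaces is standard Gaussian with at least $N/2$ rows, so it is likely that $s_{\min}(X)\gtrsim\sqrt N$. It is also likely that $\|X^TF\|\lesssim\lambda\sqrt{n_1}$. Thus $\|F'\|^2\le\|X^TF\|^2/s_{\min}(X)^2\lesssim\ell$.

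Now write the projected second batch as $X=F'G+Z$, and define $E$ as before. Then
$$XX^T=(F'+E)GG^T(F'+E)^T+Z_\perp Z_\perp^T,$$
where $Z_\perp$ is standard Gaussian with $n_2-r$ columns. It is likely that $GG^T\gtrsim n_2I$, that $\|E\|\lesssim\sqrt{n_1/n_2}$, and that $\|Z_\perp Z_\perp^T-(n_2-r)I\|\lesssim\sqrt{n_1n_2}$.

By the Davis–Kahan theorem [21], a spectral projector moves by at most a constant times the perturbation norm divided by the spectral gap. The projector onto the leading principal subspace is therefore within $L^C\kappa^{-1/4}\ell^{-1/2}\le1/4$ of the projector onto $\operatorname{im}F'$.

Every unit vector in $\operatorname{im}V$ has a projection of length at least $1/\sqrt2$ on each estimated subspace. Its projection on $\operatorname{im}F'$ therefore has length at least $0.45$, which proves the lemma. ∎

The noises $z+\xi$ and $z-\xi$ are independent. Put $J_i=V^TF_i$. Under class $i$, the covariance of $f$ is $(J_iJ_i^T+2I)/\ell\asymp I$, and $h=B_if+e$ with $e\sim\mathcal N(0,\Gamma_i)$ independent of $f$, where
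$$B_i=\sqrt\ell\,F_iJ_i^T(J_iJ_i^T+2I)^{-1},\qquad\Gamma_i=2I+2F_i(J_i^TJ_i+2I)^{-1}F_i^T .$$
Put $\Theta=\frac12(B_1-B_2)$ and $M=\Theta^T\Theta$, with eigenvalues $m_a$. Each $B_i$ is $F_i$ times a square matrix with singular values $\asymp1$. Since $(I-P_2)\Theta=\frac12(I-P_2)B_1$,
$$m_a\gtrsim\mu_a,\qquad\|M\|\lesssim\lambda .\tag{6}$$
Choose $c_1$ so that $m_a\ge c_1\mu_a$ when $L=2$.

Let $P$ project onto the sum of the signal subspaces, and put $\Gamma=I+(\nu/\lambda)P$. From $\lambda/\ell\le1+\nu/\lambda$, (2) and (6),
$$\Gamma_i\lesssim\Gamma,\quad\|\Gamma\|\le2/w_*,\quad\operatorname{tr}\Gamma^2\le9N,\quad\Theta^T\Gamma\Theta\lesssim M+\nu I.\tag{7}$$
Given the features in a batch,
$$\hat B_i-B_i=\Gamma_i^{1/2}G\Big(\sum ff^T\Big)^{-1/2}\tag{8}$$
with $G$ standard Gaussian. It is likely that every such sum is $\gtrsim n_2I$. We condition on these features from now on.

**Lemma 2.** *It is likely that, for some $\eta\lesssim\tau/\kappa$ and all $u,v$,*
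$$|u^T(\hat M-M)v|\le\sqrt\eta\,\big(\|\Theta u\|\|v\|+\|\Theta v\|\|u\|\big)+\eta\|u\|\|v\|.\tag{9}$$
*Consequently,*
$$\tfrac12M-3\eta I\preceq\hat M\preceq\tfrac32M+3\eta I.\tag{10}$$
*In Case 1, with $b=\operatorname{tr}\Pi_0M$, it is also likely that $\|\Pi_0M\Pi_0\|\le\tau$ and*
$$|\operatorname{tr}\Pi_0\hat\Theta_7^T\hat\Theta_8-b|\le C\sqrt{r\nu}.\tag{11}$$

*Proof:* Let $E_k=\hat\Theta_k-\Theta$. By (7), (8) and (G1), it is likely that the projection of $E_k$ onto $\operatorname{im}\Theta$ has squared norm $\lesssim r/(w_*n_2)\le\sqrt{Nr}/n_2$.

For unit $u,v$, the variable $\langle E_5u,E_6v\rangle$ is a centered Gaussian quadratic form with Frobenius norm $\lesssim\sqrt N/n_2$ and spectral norm $\lesssim1/(w_*n_2)$. Apply (G2) with $t=CrL$ on a $1/4$-net of pairs $(u,v)$. This gives $\|E_5^TE_6\|\lesssim\sqrt{Nr}/n_2\lesssim\tau/\kappa$, and (9) follows. Taking $u=v$ gives (10).

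In Case 1, take $\kappa$ so large that $\eta\le t_0/12$. Then (10) gives $\|\Pi_0M\Pi_0\|\le3t_0\le\tau$. The difference in (11) equals
$$\langle\Theta\Pi_0,E_7+E_8\rangle+\langle E_7\Pi_0,E_8\Pi_0\rangle .$$
The first term is Gaussian with variance $\lesssim r\nu/n_2$. The second is a centered quadratic form with Frobenius norm $\lesssim\sqrt{Nr}/n_2$ and spectral norm $\lesssim1/(w_*n_2)$. Both are at most $C\sqrt{r\nu}$, except with probability $Ce^{-r}$. ∎

#### 4) The Chernoff bound

Condition also on batches 5–8, which fixes $W$. For the test sample, it is likely that $\|f\|^2\lesssim n_2$. For either test class, let $e^{-\mathcal E}$ be the probability that this holds and the decision is wrong.

**Lemma 3.** *(a) If $W=w_*I$, then for $0\le u\le L^{-C}w_*$,*
$$\mathcal E\ge\tfrac14\sum_a\log(1+L^{-C}um_a)-L^Cu^2\nu r .\tag{12}$$
*(b) In Case 1, if $W=w(\hat M)$, then $\mathcal E\ge c\hat\Psi_1$.*

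*Proof:* Given $f$, the decision statistic, signed so that positive values are correct, is
$$Y=\langle\Theta f+\zeta,\ \Theta Wf+\zeta'\rangle .$$
By (8), $\zeta$ and $\zeta'$ are independent centered Gaussians with covariances $\lesssim\Gamma$ and $\lesssim\|Wf\|^2\Gamma/n_2$. The product of the norms of these covariances is $\lesssim1$, because $\|W\|\le w_*$. Apply Hölder's inequality to the three random terms of $Y$ and use (7). For $0\le\alpha\le L^{-C}$ this gives
$$\mathbb E[e^{-\alpha Y}\mid f]\le\exp\big(-\alpha f^TMWf+L^C\alpha^2v(f)\big),\tag{13}$$
where
$$v(f)=f^TW(M+\nu I)Wf+\|Wf\|^2f^TMf/n_2 .$$
If $f$ has covariance $R$, and $Q,D\succeq0$ with $\|R\|\|D\|\le1/8$, then Cauchy–Schwarz gives
$$\mathbb Ee^{-f^TQf+f^TDf}\le\det(I+4s_{\min}(R)Q)^{-1/4}e^{2\|R\|\operatorname{tr}D}.\tag{14}$$

For (a), take $\alpha=u/w_*$. The exponent in (13) is at most $-\frac u2f^TMf+L^Cu^2\nu\|f\|^2$, and (14) applies.

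For (b), the difficulty is that $M$ and $W$ need not commute. Write $W=\int_0^{w_*}\Pi(s)\,ds$, where $\Pi(s)$ projects onto the eigenvectors of $\hat M$ with $w(\hat m_a)>s$. Fix a nonzero $\Pi=\Pi(s)$, and let $t>t_0$ be the least eigenvalue of $\hat M$ on its image. For $u\in\operatorname{im}\Pi$ and $v\in\ker\Pi$, (10) gives
$$\|\Theta u\|^2\ge\tfrac12u^T\hat Mu\ge\tfrac t2\|u\|^2,\qquad\|\Theta v\|^2\le3t\|v\|^2 .$$
Since $u^T\hat Mv=0$, (9) implies $|\langle\Theta u,\Theta v\rangle|\le5\sqrt\eta\,\|\Theta u\|\|v\|$.

Let $H_s$ be $\Theta(I-\Pi)$ followed by projection onto $\operatorname{im}\Theta\Pi$. Then $\|H_s\|\le5\sqrt\eta$ and $\operatorname{rank}H_s\le\operatorname{tr}\Pi$. Moreover,
$$f^TM\Pi f=\|\Theta\Pi f\|^2+\langle H_sf,\Theta\Pi f\rangle\ge\tfrac14f^T\hat M\Pi f-\tfrac12\|H_sf\|^2 .$$
Integrating gives $f^TMWf\ge\frac14f^T\hat MWf-f^TDf$, with $D=\frac12\int H_s^TH_s\,ds$. Since $\tau w_*\le1$ and $w$ vanishes below $t_0$,
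$$\|D\|\le13\eta w_*\le\frac C\kappa,\qquad\operatorname{tr}D\le13\eta\operatorname{tr}W\le\frac C\kappa\sum_a\min(1,\hat m_aw(\hat m_a))\le\frac C\kappa\hat\Psi_1 .$$

Next, $(t_0+\nu)\|Wf\|^2\le2f^T\hat MWf$. Together with (10), this bounds the first term of $v(f)$ by $Cf^T\hat MWf$. Also, $t\le tw(t)/w_*+t_0+\nu$ for every real $t$, so
$$f^TMf\le2f^T\hat MWf/w_*+C(t_0+\nu)\|f\|^2 .$$
Since $\|f\|^2\le Cn_2$, the second term of $v(f)$ is also at most $Cf^T\hat MWf$.

For a small constant $\alpha$, the exponent in (13) is thus at most $-\frac\alpha8f^T\hat MWf+\alpha f^TDf$. Now (14) proves (b) for large $\kappa$. ∎

#### 5) Completion of the proof

Taking $u=L^{-C}w_*$ in (12) shows that, when $W=w_*I$,
$$\mathcal E\ge\tfrac14\sum_a\log(1+w_*m_a)-Cr\log L.\tag{15}$$

*Case 1.* If $\mu_a>\tau$, then (6) and (10) give $\hat m_a\ge c_1\mu_a/4>t_0$. Hence $\Psi_1\le C\hat\Psi_1$ by (3). Let $j$ be the number of eigenvalues of $\hat M$ above $t_0$. Each contributes at least $c\tau^2/\nu$ to $\hat\Psi_1$. Eigenvalue interlacing gives $b\ge\sum_{a>j}m_a$, so $\sum_{\mu_a\le\tau}\mu_a\le j\tau+Cb$. Therefore
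$$\Psi\le C\big(\hat\Psi_1+b^2/(r\nu)\big).\tag{16}$$
There are three possibilities.

- If $\hat\Psi_1\ge C_1r$, use $m_a\ge\hat m_a/2$ for $a\le j$. For $C_1$ large, (15) gives $\mathcal E\ge r\ge c\Psi$.
- If $\hat\Psi_2\ge\hat\Psi_1$, then (11) and (16) give $\Psi\le C(1+b^2/(r\nu))$. In (12), take $u$ to be a small multiple of $b/(r\nu)\le w_*$. Bound the $m_a$ below by the eigenvalues of $\Pi_0M\Pi_0$, which are at most $\tau$ and sum to $b$. Since $u\tau\le1$, this gives $\mathcal E\ge cb^2/(r\nu)$.
- Otherwise, (11) and (16) give $\Psi\le C(1+\hat\Psi_1)$, and Lemma 3(b) applies.

*Case 2.* If $\gamma_a\ge L^C$ for a large enough $C$, then $\mu_a^2\ge L^C\tau^2$. So (6) and (10) give $\hat m_a\gtrsim\mu_a$ and $\hat m_a>t_0$. By (3), for $\epsilon$ small and $C_2\ge4C_1$,
$$\hat\Psi_1\ge\tfrac12\Psi_1-Cr\log L\ge\tfrac14\Psi_1\ge C_1r .$$
The classifier therefore chooses $W=w_*I$. By (3), (6) and (15), $\mathcal E\ge\frac18\Psi_1-C\epsilon\Psi_1\ge c\Psi$. ∎

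### C. Proof of Theorem 2

Label the classes by $\varepsilon=\pm1$. We choose a prior on the model and move the test sample continuously from one class to the other. Only the part of its velocity that can be predicted from the data helps the classifier.

**Lemma 4.** *Suppose a classifier sees side data $\mathcal D$ and $y=w_\varepsilon+\rho\xi$, where $\xi$ is standard Gaussian and $\varepsilon$, $\xi$, $(\mathcal D,w_\pm)$ are independent. Suppose that, for some $v>0$,*
$$|\mathbb E\varphi(\mathcal D,w_+)-\mathbb E\varphi(\mathcal D,w_-)|\le\rho v$$
*for every bounded $\varphi$ that is smooth in $w$ with $\|\nabla_w\varphi\|\le1$. Then $P(e)\ge\Phi(-v)/8$.*

*Proof:* Let $p(\mathcal D,w)$ be the probability of output $+$ on input $(\mathcal D,w+\rho\xi)$. By the Neyman–Pearson lemma, $\rho\Phi^{-1}(p)$ is 1-Lipschitz in $w$, unless $p$ is identically 0 or 1. Thus $\varphi=\rho v\tanh(\Phi^{-1}(p)/v)$ is admissible.

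If $P(e)<\Phi(-v)/8$, Markov's inequality shows that the events $p(\mathcal D,w_+)<\Phi(v)$ and $p(\mathcal D,w_-)>\Phi(-v)$ have total probability below $1/4$. The difference of expectations is then at least $\rho v\,(2\tanh1-\frac14(1+\tanh1))>\rho v$, a contradiction. ∎

#### 1) The case $n\le c_0n_0$

We prove that, for a small constant $c_0$,
$$P^*(n)\ge c\exp(-CnT^2/n_0^2).\tag{17}$$
By the definition of $\Psi$ and (4), this suffices.

*The prior.* If $N/\lambda^2\ge r$, put $d=N$ and $\rho^2=N/(2\lambda)$. Otherwise, in the *rank-limited* case, put $d=4r$ and $\rho^2=c_2r$ for a small constant $c_2$. In both cases,
$$\beta:=d/\rho^4\le C/n_0,\qquad\rho^2\ge cn_0,\qquad d\ge n_0/2 .\tag{18}$$
Let $H=[h_1,h_1',\dots,h_r,h_r']$ be a $d\times2r$ standard Gaussian matrix, and put $\alpha_a=\theta_a/2$. Let the columns of $F_\varepsilon$ be
$$\sqrt{\lambda/d}\,(h_a\cos\alpha_a+\varepsilon h_a'\sin\alpha_a),$$
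padded with zeros. By (G1), the singular values of $H/\sqrt d$ lie in $[1/5,2]$, except with probability $2e^{-d/250}$. An injective linear map changes the sines of principal angles by at most its condition number, by the min–max formula for $\operatorname{dist}(u,\text{subspace})/\|u\|$. So on this event the model lies in $\mathcal P(\theta)$.

*The path.* Discard the pure-noise coordinates and multiply the data by $\sqrt{d/\lambda}$. Let $k=2n+1$. Give the training samples labels $t_1,\dots,t_{k-1}=\pm1$, and give the test sample a continuous label $t_k=t\in[-1,1]$. Let $g_a\in\mathbb R^k$ collect the $a$th latent coordinates, and let $J_a(t)\in\mathbb R^{k\times2}$ have rows $g_{aj}(\cos t_j\alpha_a,\sin t_j\alpha_a)$. The data matrix is
$$\sum_a[h_a,h_a']J_a(t)^T+\sqrt{d/\lambda}\,Z .$$
Given the latents, its rows are independent Gaussians with covariance $\Omega(t)=(d/\lambda)I+\sum_aJ_aJ_a^T$.

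For a small constant $\delta$, let $\mathcal G_a$ be the event that $\|g_b\|^2\le\delta n_0$ for all $b$ and $\Omega(t)-J_aJ_a^T\succeq2\rho^2I$ for all $t$. Put $\mathcal G=\bigcap_a\mathcal G_a$. For $c_0$ small,
$$\Pr(\mathcal G^c)\le Ce^{-cn_0}\le1/2.$$
The norm conditions follow from (G2). The matrix conditions are automatic except in the rank-limited case. There, for fixed $t$ and unit $u$, the first columns of the $J_b$, $b\ne a$, give $r-1$ independent Gaussian inner products with $u$, each of variance at least $1/2$. Their Euclidean norm is at least $\sqrt{r/8}$, except with probability $e^{-cr}$. By (G1), this norm is $C\sqrt r$-Lipschitz in $(u,t)$, with a similar exceptional probability. A net of $e^{Ck}$ points completes the bound.

On $\mathcal G$, let $[\mathcal D,w_t]$ have independent rows of covariance $\Omega(t)-\rho^2e_ke_k^T$. Then $w_{\pm1}+\rho\xi$ reproduces the test sample, as Lemma 4 requires. Given the latents, $\mathbb E\varphi(\mathcal D,w_t)$ is a smooth function of this covariance. By the chain rule, its derivative is a sum of $r$ terms, where only $J_a$ varies in the $a$th term.

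*One direction.* Fix $a$, $t$ and the latents $g_b$, $b\ne a$, and write $g=g_a$, $\alpha=\alpha_a$. On $\mathcal G_a$ we can represent $[\mathcal D,w_t]=A+Z\Omega_a^{1/2}$, where
$$A=[h_a,h_a']J_a^T,\qquad\Omega_a=\Omega-J_aJ_a^T-\rho^2e_ke_k^T\succeq\rho^2I .$$
The matrix $\Omega_a$ does not depend on $g$. Rotate $(h_a,h_a')$ through $t\alpha$ to obtain independent standard Gaussian vectors $p,q$. Then $A=A_0+A_1+A_2$, where
$$A_0=p(D_0g)^T,\qquad A_1=p(D_1g)^T,\qquad A_2=q(D_2g)^T .$$
Here $D_1=e_ke_k^T$, while $D_0$ and $D_2$ are diagonal with entries $\cos((t_j-t)\alpha)$ and $\sin((t_j-t)\alpha)$ for $j<k$, and last entry 0. The velocity of the test column is $\dot w=\alpha g_kq$.

The $a$th term of $\frac d{dt}\mathbb E[\mathbf 1_{\mathcal G}\varphi]$ is $\mathbb E[\mathbf 1_{\mathcal G}\langle\nabla\varphi,\dot w\rangle]$. Replace $\mathcal G$ by $\mathcal G_a$. The two events differ only in the rank-limited case, where the total cost over all $a$ is at most $Cr^{3/2}e^{-cr}\le C$.

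Let $\chi=\mathbf 1\{\|g\|^2\le\delta n_0\}$. Let $Q$ be the law of $Z\Omega_a^{1/2}$, and let $\mathsf L_A$ be the density of its translate by $A$ with respect to $Q$. By Cauchy–Schwarz, the conditional $a$th term is at most $\sqrt U$ in absolute value, where
$$U=\big\|\mathbb E_{p,q,g}[\chi\,\dot w\,\mathsf L_A]\big\|_{L^2(Q)}^2=\mathbb E\Big[\chi\chi'\langle\dot w,\dot w'\rangle\exp\sum_{j,l=0}^2\Lambda_{jl}\Big].$$
Primes now denote an independent copy of $(p,q,g)$, and $\Lambda_{jl}=\operatorname{tr}(A_j\Omega_a^{-1}A_l'^T)$.

Changing the signs of $p$, $q$ and $g_k$ preserves their law and $\chi$. These changes multiply $(A_0,A_1,A_2)$ by arbitrary signs and multiply $\dot w$ by the product of those signs. Average over them in both copies, and expand $e^{\pm\Lambda}=\cosh\Lambda\pm\sinh\Lambda$. Regard the pairs $(j,l)$ as edges of the complete bipartite graph on $3+3$ vertices. A term survives only if its set $\mathcal S$ of $\sinh$ edges has odd degree at all six vertices. Hence
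$$U\le\sum_{\mathcal S}\mathbb E\Big[\chi\chi'\,|\langle\dot w,\dot w'\rangle|\,e^{\sum|\Lambda_{jl}|}\prod_{(j,l)\in\mathcal S}|\Lambda_{jl}|\Big].\tag{19}$$

Each $\Lambda_{jl}$ is the inner product of two independent standard Gaussian vectors in $\mathbb R^d$, multiplied by the independent variable $b_{jl}=g^TD_j\Omega_a^{-1}D_lg'$. By (G2),
$$\|\Lambda_{jl}\|_{L^{19}}\le C\sqrt d\,\|D_j\Omega_a^{-1}D_l\|_F\le C\omega_j\omega_l,$$
where
$$\omega_0=(\beta k)^{1/4},\qquad\omega_1=\beta^{1/4},\qquad\omega_2=\alpha(\beta k)^{1/4}.$$
All three are at most 1 for $c_0$ small. Also $\|\langle\dot w,\dot w'\rangle\|_{L^{19}}\le C\alpha^2\sqrt d$.

When $\chi\chi'=1$, (18) gives $|b_{jl}|\le C\delta$. The conditional mean of $e^{19|\Lambda_{jl}|}$ given $g,g'$ is then at most $2\exp(361\,d\,b_{jl}^2)$. Given $g$ with $\chi=1$, the variable $\sqrt d\,b_{jl}$ is Gaussian with variance at most $\beta\delta n_0\le C\delta$. Thus $\mathbb E[\chi\chi'e^{19|\Lambda_{jl}|}]\le C$ for $\delta$ small.

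Each summand in (19) has at most 19 factors, and $\mathcal S$ covers every vertex. Hölder's inequality gives
$$U\le C\alpha^2\sqrt d\,(\omega_0\omega_1\omega_2)^2=C\rho^2\alpha^4\beta^2k .$$

*Conclusion.* Sum $\sqrt U$ over $a$ and integrate over $t$. Conditionally on $\mathcal G$, Lemma 4 applies with $v=C(1+T\sqrt n/n_0)$. Removing the models outside $\mathcal P(\theta)$ gives
$$P^*(n)\ge c\,e^{-CnT^2/n_0^2}-2e^{-d/250},$$
with $c,C$ independent of $c_0$. Since $T\le n_0$ and $d\ge n/(2c_0)$, this proves (17) for $c_0$ small.

#### 2) The case $n>c_0n_0$

Take $\kappa\ge1/c_0$, so that $x\ge n_0$.

**Lemma 5.** *(a) Let $\Theta$ be a bounded random matrix, $\Theta'$ an independent copy, and $Y=\sqrt b\,\Theta+Z$ with $Z$ independent standard Gaussian. Then*
$$\mathbb E\|\mathbb E[\Theta\mid Y]\|_F^2\le\frac2b\log\mathbb Ee^{2b\langle\Theta,\Theta'\rangle}.$$
*(b) If $O$ is a Haar orthogonal $p\times p$ matrix, then $\mathbb Ee^{\langle B,O\rangle}\le e^{C\|B\|_F^2/p}$ for every $B$.*

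*Proof:* Let $q(b)$ be the left side in (a). It is nondecreasing in $b$. By the I-MMSE identity [17], the relative entropy of $\sqrt{2b}\,\Theta+Z$ with respect to $Z$ is $\frac12\int_0^{2b}q\ge bq(b)/2$. It is at most the logarithm of the second moment of the likelihood ratio, which is $\log\mathbb Ee^{2b\langle\Theta,\Theta'\rangle}$.

For (b), realize $O$ as the polar factor of a standard Gaussian matrix $G$. Then $\mathbb E[G\mid O]=a_pO$, where $a_p\ge c\sqrt p$ is the mean singular value of $G$. Apply Jensen's inequality. ∎

*The prior.* Let $j$ be the number of indices with $\mu_a>\tau$, but replace $j$ by $r$ if it exceeds $r/2$. In either case,
$$\sum_{a\le j}\log(1+\gamma_a)\le2\Psi_1 .$$
Take
$$F_\varepsilon=\begin{bmatrix}\sqrt\lambda\,I_r\\ \varepsilon\Theta\end{bmatrix},\qquad\Theta=\begin{bmatrix}O_1D_1&0\\0&O_2D_2O_3\end{bmatrix},$$
with a zero row appended if needed. Here $O_1,O_2$ are uniform orthonormal frames with $N_1=\lfloor(N-r)/2\rfloor$ rows and $j$, $r-j$ columns, and $O_3$ is Haar orthogonal. All three are independent. The diagonal matrices $D_1,D_2$ list the numbers $\sqrt\lambda\tan(\theta_a/2)\le\sqrt{\mu_a}$ for $a\le j$ and $a>j$. The principal angles are exactly $\theta_a$ and the signal eigenvalues lie in $[1,2]$, so the model lies in $\mathcal P(\theta)$.

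Reveal all latent vectors to the classifier. The first $r$ coordinates of the samples then carry no further information. Change the law of the test latent $g$ so that $g_a$ has variance $1/(1+\gamma_a)$ for $a\le j$. The original density is everywhere at least $\prod_{a\le j}(1+\gamma_a)^{-1/2}\ge e^{-\Psi_1}$ times the new one. It therefore suffices to bound the error under the new law.

*The path.* Let $G$ contain the training latents. Since $r\le n/c_0$, the event $GG^T+2gg^T\preceq bI$ has probability at least $1/2$ for some $b=Cn$. Condition on it. Apply Lemma 4 with $\rho=1/\sqrt2$ and $w_t=t\Theta g+\xi'/\sqrt2$, where $\xi'$ is standard Gaussian.

Given the latents, the training data and $w_t$ are Gaussian linear observations of $\Theta$ with information matrix at most $bI$. They can therefore be generated from $Y=\sqrt b\,\Theta+Z$, the latents and independent noise, with $Y$ independent of the latents. Put $\bar\Theta=\mathbb E[\Theta\mid Y]$. Then
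$$\frac d{dt}\mathbb E\varphi=\mathbb E\langle\nabla\varphi,\Theta g\rangle=\mathbb E\langle\nabla\varphi,\bar\Theta g\rangle .$$
So Lemma 4 applies with $v^2=1+C\,\mathbb E\|\bar\Theta g\|^2$, where the expectation is unconditional.

*The first block.* Given the other columns, column $a\le j$ of $\Theta$ is uniform on a sphere in a space of dimension at least $N_1-r+1\ge N/8$. Jensen's inequality and Lemma 5 give
$$\mathbb E\|\bar\Theta e_a\|^2\le\min(\mu_a,\,Cb\mu_a^2/N)\le C\gamma_a .$$
These columns contribute at most $C\sum_{a\le j}\gamma_a/(1+\gamma_a)\le C\Psi_1$ to $\mathbb E\|\bar\Theta g\|^2$.

*The second block.* If the block $\Theta_2=O_2D_2O_3$ is present, it has at least $r/2$ columns. Let $O$ be Haar orthogonal and $G'$ standard Gaussian. Applying Lemma 5(b) twice, with $s=Cb^2/N$,
$$\mathbb Ee^{2b\langle\Theta_2,\Theta_2'\rangle}\le\mathbb Ee^{s\|D_2OD_2\|_F^2}=\mathbb Ee^{\sqrt{2s}\langle D_2G'D_2,O\rangle}\le\mathbb Ee^{Cs\|D_2G'D_2\|_F^2/r}.$$
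The last expression is at most $\prod_{a,a'>j}(1-Cs\mu_a\mu_{a'}/r)^{-1/2}$. Here $s\mu_a\mu_{a'}/r\le s\tau^2/r\le C/\kappa^2$, so for large $\kappa$ the logarithm of the product is at most $Cs(\sum_{a>j}\mu_a)^2/r$. By Lemma 5(a), this block contributes at most
$$\frac{Cb}{Nr}\Big(\sum_{a>j}\mu_a\Big)^2\le C\Psi_2 .$$

Thus $v^2\le1+C\Psi$, and $P^*(n)\ge e^{-\Psi_1}\Phi(-v)/16\ge ce^{-C\Psi}$. ∎

### D. Proof of Proposition 1

In the original units, let a sample of class $\varepsilon$ be
$$\big(g+\sigma z',\ \sigma(\varepsilon ag_1+z)\big)\in\mathbb R^r\times\mathbb R^{3r},\qquad\|a\|^2=\log r .$$
There is one nonzero angle, and $\mu_1\to4\log r$ as $\sigma\to0$. For small $\sigma$ and $x=2r$, we have $x\ge n_0$, $\tau=1$ and $\nu=2$. Hence $\Psi(2r)\to\infty$, and Theorem 1 gives the first claim.

Now fix $r$ and $n\ge2r$, and let $\sigma\to0$. Let $\hat R_\varepsilon$ be the sample covariance of the training latents of class $\varepsilon$. Let $\hat A_\varepsilon$ be the least-squares coefficient of $\varepsilon ag_1+z$ on $g$. By first-order perturbation, the estimated subspace is the graph of $\sigma\hat A_\varepsilon+O(\sigma^2)$. For a test sample of class $+$, twice the negative log-likelihood of class $\varepsilon$ therefore tends, after subtracting a common term, to
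$$\|ag_1+z-\hat A_\varepsilon g\|^2+g^T\hat R_\varepsilon^{-1}g+\log\det\hat R_\varepsilon .$$
Given the latents, $\hat A_\varepsilon g=\varepsilon ag_1+\zeta_\varepsilon$, with independent $\zeta_\varepsilon\sim\mathcal N(0,n^{-1}g^T\hat R_\varepsilon^{-1}g\,I_{3r})$. The difference of the two scores is
$$D_0+4g_1\langle a,z-\zeta_-\rangle+4g_1^2\log r,$$
where $D_0$ is the difference for $a=0$.

The law of $D_0$ is symmetric. Given everything except $z$, it is Gaussian with standard deviation $2\|\zeta_+-\zeta_-\|$. By (G1), this is at least $cr/\sqrt n$ with probability tending to one. The other two terms are $O(\log r)$ in probability. If $n=o(r^2/\log^2r)$, they change the sign with vanishing probability, so the limiting error tends to $1/2$.

Finally, choose $\sigma=\sigma_r$ so small that, for every $2r\le n\le r^2$, the error is within $1/r$ of its limit as $\sigma\to0$. ∎
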